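\documentclass[11pt,a4paper]{article}
\usepackage[margin=26mm]{geometry}
\usepackage[T1]{fontenc}
\usepackage{lmodern,microtype,amsmath,amssymb,amsthm,mathrsfs,enumitem,hyperref}
\numberwithin{equation}{section}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\theoremstyle{remark}\newtheorem{remark}[theorem]{Remark}
\newcommand{\Pp}{\mathbb P}\newcommand{\Ee}{\mathbb E}
\newcommand{\R}{\mathbb R}\newcommand{\Z}{\mathbb Z}
\newcommand{\one}{\mathbf 1}
\newcommand{\LE}{\operatorname{LE}}
\newcommand{\cp}{\operatorname{cap}}
\newcommand{\bcp}{\overline{\operatorname{cap}}}
\newcommand{\bt}{\mathbf t}
\newcommand{\bg}{\boldsymbol\gamma}

\title{A stick-breaking proof of the local scaling limit\\ of the four-dimensional uniform spanning tree}
\author{Claude}
\date{Autonomous unpublished manuscript}
\begin{document}\maketitle

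\begin{abstract}
Liu recently proved that the uniform spanning tree of $\Z^4$, rescaled around the origin, converges to the spatial Brownian Kesten tree in the local rooted spatial Gromov-weak topology. We give a short proof of this theorem. It rests on an exact formula that expresses every moment measure of the tree through a lattice version of Aldous' stick-breaking construction. Each stick is obtained by erasing loops from an unconditioned random walk started from harmonic measure, and the only weights are capacities of finite trees. The formula involves no infinite ray, and the volume does not have to be truncated. As a result we also obtain convergence of all moments of the rescaled intrinsic-ball volume.
\end{abstract}

{\small
\noindent\textit{2020 Mathematics Subject Classification.} Primary 60K35; Secondary 60G50, 60J80.\par
\noindent\textit{Keywords.} Uniform spanning tree, loop-erased random walk, capacity, stick-breaking, Brownian Kesten tree.\par}

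\section{Introduction}

\subsection{Motivation and background}

Four is the largest dimension in which the uniform spanning forest of $\Z^d$ is a single tree \cite{Pemantle,BLPS}. At large scales this uniform spanning tree (UST) behaves like a critical branching structure, provided the scales are corrected by powers of a logarithm. Its branches are loop-erased random walks (LERWs). Lawler \cite{Lawler91,Lawler95} proved that they converge to Brownian motion and found the logarithmic correction to their length. Lawler, Sun and Wu \cite{LSW} obtained exact asymptotics for the probability that a random walk avoids a LERW, and Markering \cite{Markering} proved a law of large numbers for the capacity of a LERW.

For the tree itself, Schweinsberg \cite{Schweinsberg} showed that the distances between uniform points of the UST of a four-dimensional torus converge to those of the continuum random tree of Aldous \cite{Aldous}. This extended the higher-dimensional theorem of Peres and Revelle \cite{PeresRevelle}. On $\Z^4$, the logarithmic corrections for the past of a vertex were found by Hutchcroft and Sousi \cite{HS}, and those for the volume of balls by Halberstam and Hutchcroft \cite{HH}. Liu \cite{Liu} then identified the scaling limit around the origin as the spatial Brownian Kesten tree.

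The proof in \cite{Liu}, the only one we know of, exposes the infinite ray from the origin and adds branches by Wilson's algorithm. Seen from its attachment point, a branch comes from a walk that avoids the existing tree. This event has vanishing probability, and much of the work goes into localizing it and decoupling it from the shape of the branch. The moment bounds obtained there have order below $3/2$, so the vertex measure is truncated by a condition on future rays. Mass transport and a spatial separation argument are then used to add further branches.

We give a proof in which none of these steps occurs. Like \cite{Liu}, it uses the method of moments and the LERW limit theorems mentioned above. It uses no lemma of \cite{Liu}.

\subsection{Model and main result}

Let $\mathcal U$ be the UST of $\Z^4$, that is, the weak limit of the uniform spanning trees of boxes with wired boundary. Write $d_{\mathcal U}$ for its graph distance. Let $S,W$ be independent simple random walks from $0$, and let $\eta$ be the loop-erasure of $S[0,\infty)$. By \cite[Theorem~1.1]{LSW},
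\begin{equation}\label{eq:X}
X_m:=(\log m)^{1/3}\,\Pp\bigl(W[1,m]\cap\eta=\varnothing\mid\eta\bigr)\longrightarrow X_\infty
\end{equation}
almost surely and in $L^p$ for every $p<\infty$, and $\Ee X_\infty>0$. (The statement there concerns square values of $m$, and extends by monotonicity.) Let $G_\eta\in[1,G(0,0)]$ be the conditional expected number of visits of $W$ to $0$ before it hits $\eta[1,\infty)$, where $G$ is the Green function of $\Z^4$. Set
\[
\alpha=\Ee X_\infty,\qquad \kappa=\alpha^{-1}\,\Ee[G_\eta X_\infty^3].
\]
Both constants are positive and finite. They are the constants of \cite{Liu}, where $\kappa$ is written as $\Ee_{\mathsf Q}[X_\infty X_\infty^+]$ with $X_\infty^+=G_\eta X_\infty$ and $d\mathsf Q=(X_\infty/\alpha)\,d\Pp$. The scales are
\[
L_n=(\log(n+2))^{1/3},\qquad N_n=nL_n/\alpha,\qquad R_n=\sqrt{N_n},\qquad b_n=\alpha L_n/n^2,
\]
and the rescaled tree is
\[
\mathscr U_n=\Bigl(\mathcal U,\ n^{-1}d_{\mathcal U},\ b_n\sum_{x\in\Z^4}\delta_x,\ x\mapsto x/R_n,\ 0\Bigr).
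\]

\emph{The topology.} Consider tuples $\mathsf X=(X,d,m,\phi,o)$ consisting of a complete separable metric space, a Borel measure that is finite on balls, a Borel label map $\phi:X\to\R^4$, and a root with $\phi(o)=0$. The \emph{array} of the points $x_1,\dots,x_k$ is
\[
\Bigl(\bigl(d(x_i,x_j)\bigr)_{0\le i<j\le k},\ \bigl(\phi(x_i)\bigr)_{0\le i\le k}\Bigr),\qquad x_0=o.
\]
Let $\nu_k^{\mathsf X}$ be the image of $m^{\otimes k}$ under the array map. For spaces of finite mass, rooted marked Gromov-weak convergence is weak convergence of $\nu_k^{\mathsf X}$ for each $k$. It is metrized by the rooted marked Gromov--Prokhorov distance $d_{\mathrm{GP}}$. With $\mathsf X|_R$ denoting the restriction to the closed ball of radius $R$ about $o$, the \emph{local rooted spatial Gromov-weak topology} is given by
\begin{equation}\label{eq:dloc}
d_{\mathrm{loc}}(\mathsf X,\mathsf Y)=\int_0^\infty e^{-R}\bigl(1\wedge d_{\mathrm{GP}}(\mathsf X|_R,\mathsf Y|_R)\bigr)\,dR .
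\end{equation}
The \emph{moment measures} of a random space are the measures $\Ee\nu_k^{\mathsf X}$.

The limit $\mathcal K=\mathcal K_{\kappa,I_4/4}$ is a half-line carrying Brownian trees grafted at rate $\kappa$, with Brownian labels of covariance $I_4/4$. It is defined in Section~\ref{sec:kesten}.

\begin{theorem}[Local spatial limit; {\cite[Theorem~1.1]{Liu}}]\label{thm:main}
As $n\to\infty$, $\mathscr U_n$ converges in distribution to $\mathcal K_{\kappa,I_4/4}$ for the local rooted spatial Gromov-weak topology.
\end{theorem}

We deduce it from the following stronger statement.

\begin{theorem}[Convergence of all moment measures]\label{thm:moments}
For every $T>0$ and $k\ge1$, the measure $\Ee\nu_k^{\mathscr U_n|_T}$ converges weakly to $\Ee\nu_k^{\mathcal K|_T}$. In particular,
\[
\Ee\bigl[(b_n\,\#B_{\mathcal U}(0,nT))^k\bigr]\longrightarrow\Ee\bigl[m_{\mathcal K}(B(o,T))^k\bigr].
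\]
\end{theorem}

\begin{remark}
(a) The first moment was obtained in \cite{Liu}. Convergence of the untruncated higher moments is left open in \cite[Remark~1.3(d)]{Liu}.

(b) We also show that $\mathscr U_n|_T$ converges in distribution to $\mathcal K|_T$ for each $T$. Applying $\nu_1$ gives convergence of the space-time occupation measure of the ball, as in \cite[Corollary~1.2]{Liu}.

(c) Like \cite{Liu}, we make no claim about the Gromov--Hausdorff--Prokhorov topology.
\end{remark}

\subsection{Proof strategy}

\emph{Step 1: an exact formula.} The array of $k$ vertices is determined by the finite subtree that joins them to $0$. By the matrix-tree theorem, the probability that $\mathcal U$ contains a given finite tree is its capacity times a product of Green functions. We write this product in terms of a random growth process. Given the current tree $A$, start a walk from the harmonic measure of $A$, run it for $\lfloor tN_n\rfloor$ steps without conditioning, and attach the loop-erasure of the part after its last visit to $A$. If $A_1\subset\dots\subset A_k$ are grown in this way with durations $\bt=(t_1,\dots,t_k)$, then
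\[
\Ee\nu_k^{\mathscr U_n}(F)=\int_{(0,\infty)^k}\Ee_{n,\bt}\Bigl[F(\text{array of the $k$ endpoints})\prod_{i=1}^k\frac{L_n^2}{n}\cp(A_i)\Bigr]\,d\bt .
\]
The Kesten tree satisfies the same formula with Brownian sticks of lengths $t_i$, uniform attachment points, and $\kappa$ times length in place of capacity.

\emph{Step 2: fixed durations.} The walk leaves $A$ for good after $o(n)$ steps, so the new stick is an ordinary LERW apart from short pieces at its ends. Its attachment point has exactly the harmonic law if the walk is run forever. Capacity is asymptotically additive, so Markering's theorem shows that harmonic measure is asymptotically uniform along the tree.

\emph{Step 3: long durations.} Whenever the current stick has length $O(n)$, with high probability it will be long at all times after $O(N_n)$ further steps. This holds uniformly in the past, because a set of $O(n)$ vertices has capacity $o(N_n)$. A geometric-trials argument then bounds all moments of the weights.

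Several ingredients come from earlier work. Stick-breaking is due to Aldous \cite{Aldous}. Comparing the growth of a UST with it by means of capacity goes back to \cite{PeresRevelle,Schweinsberg}; see also \cite{ArcherShalev}. Green-function formulas for subtrees are classical \cite{Lawler91,LeJan}. Starting a free walk from the equilibrium measure is the device underlying random interlacements \cite{Sznitman}, which Hutchcroft \cite{Hutchcroft} applied to spanning forests. Cross terms like the quantity $\chi$ below appear in \cite{PeresRevelle,ASS18}. From \cite{Liu} we take the plan of computing moment measures one branch at a time, summing over walk durations. We also follow that paper in the first half of Lemma~\ref{lem:lln}, in the use of Mecke's formula in Lemma~\ref{lem:kesten}, and in the final passage from balls to the whole tree.

\subsection{Organization of the paper}

Section~\ref{sec:prelim} states the results we quote and computes the moment measures of $\mathcal K$. Sections~\ref{sec:formula}, \ref{sec:fixed} and~\ref{sec:final} carry out the three steps above. Both theorems are proved at the end of Section~\ref{sec:final}.

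\section{Preliminaries}\label{sec:prelim}

\subsection{Notation}

We abbreviate $N_n$ to $N$. A path $\gamma$ has $|\gamma|$ edges, and $\gamma[a,b]$ stands for both a segment and its set of vertices. Concatenation is written $\oplus$, and $\#A$ is the cardinality of $A$. The transition probabilities of simple random walk are $p_l(x,y)$, and $G_K(x,y)$ is the Green function of the walk killed on hitting $K$, so that $G=G_\varnothing$. For finite $A$ and $x\in A$, put
\[
e_A(x)=\Pp_x(W[1,\infty)\cap A=\varnothing),\qquad \cp(A)=e_A(A),\qquad h_A=e_A/\cp(A).
\]
We regard the equilibrium measure $e_A$ and the harmonic measure $h_A$ as measures on $A$. Capacity is increasing, subadditive and translation invariant, and $\cp(A)\le\#A$. \emph{A bar denotes multiplication by $b_nN=L_n^2/n$}, as in $\bar e_A$ and $\bcp(A)$. Constants $C$ may change from line to line and do not depend on $n$.

\subsection{Capacity estimates}

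We use the bound $p_l(x,y)\le Cl^{-2}$ and the last-exit decomposition \cite[Proposition~4.6.4]{LawlerLimic}. For finite $A$ and $r\ge1$ they give
\begin{gather}
\Pp_x(W\text{ hits }A)=\sum_{y\in A}G(x,y)e_A(y),\qquad\text{which equals $1$ for $x\in A$},\label{eq:lastexit}\\
\Pp_x(W[r,\infty)\cap A\ne\varnothing)=\sum_{y\in A}\sum_{l\ge r}p_l(x,y)e_A(y)\le C\cp(A)/r.\label{eq:late}
\end{gather}

\begin{lemma}[Capacity of the range]\label{lem:range}
For $p\ge1$ and $m\ge2$, $\Ee[\cp(W[0,m])^p]\le C_p(m/\log m)^p$. In particular, $\bcp(W[0,m])$ is bounded in every $L^p$ if $m=O(N)$, and tends to $0$ in $L^1$ if $m=o(N)$.
\end{lemma}
\begin{proof}
The case $p=1$ is contained in \cite[Corollary~1.4]{ASS18}. Put $l=\lceil\sqrt m\,\rceil$ and cover $W[0,m]$ by $l$ consecutive blocks of $l$ steps. Their capacities are independent, lie in $[0,l+1]$, and have mean at most $Cl/\log l$. By Hoeffding's inequality their sum exceeds $(C+1)l^2/\log l$ with probability at most $\exp(-l/(C\log^2 l))$. Since $\cp(W[0,m])\le m+1$, the moment bound follows. For the last sentence, note that $N/\log N\asymp n/L_n^2$.
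\end{proof}

For finite sets $A,K$ define
\[
\chi(A,K)=\sum_{x\in A,\,y\in K}e_A(x)G(x,y)e_K(y)=\sum_{x\in A}e_A(x)\,\Pp_x(W\text{ hits }K).
\]
The first expression shows that $\chi$ is symmetric. The second then shows that it is increasing and subadditive in each argument, and at most the capacity of either.

\begin{lemma}[Approximate additivity]\label{lem:chi}\leavevmode
\begin{enumerate}[label=\textup{(\alph*)}]
\item If $A\subset K$, then $e_K\le e_A$ on $A$ and $\cp(A)-e_K(A)\le\chi(A,K\setminus A)$.
\item For every finite $A$, every starting point $x$ and every $m\le tN$,
\[
\Ee_x\,\bar\chi(A,W[0,m])\le C_t\,(1+\bcp(A))/L_n .
\]
\end{enumerate}
\end{lemma}
\begin{proof}
(a) Enlarging a set makes escape harder, which gives the first claim. Applying that claim also to $K\setminus A$,
\[
\cp(A)=\chi(A,K)=\sum_{y\in K}e_K(y)\,\Pp_y(W\text{ hits }A)\le e_K(A)+\chi(K\setminus A,A).
\]

(b) We have $\chi(A,W[0,m])\le\cp(W[0,n])+\chi(A,W_n+K)$, where $K=W[n,n+m]-W_n$ is independent of $W_n$. For all $y,y'$,
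\[
\Ee_x\,G(y',W_n+y)=\sum_{l\ge n}p_l(x+y,y')\le C/n .
\]
Hence $\Ee_x\chi(A,W_n+K)\le (C/n)\cp(A)\,\Ee\cp(K)$. Lemma~\ref{lem:range} gives $\Ee\cp(W[0,n])\le Cn/L_n^3$ and $\Ee\cp(K)\le C_tn/L_n^2$, and (b) follows.
\end{proof}

\subsection{Loop-erased random walk}

Write $\LE$ for chronological loop-erasure. The vertices of $\eta=\LE(S[0,\infty))$ are $\eta_j=S_{\sigma_j}$, where
\[
\sigma_0=0,\qquad \sigma_{j+1}=1+\max\{u:S_u=\eta_j\}.
\]
Put $\rho_m=\max\{j:\sigma_j\le m\}$. This sequence increases by $0$ or $1$ at each step, and $\LE(S[0,m])$ begins with $\eta[0,\rho_m]$. Call $v$ a \emph{cut time} if $S[0,v]\cap S[v+1,\infty)=\varnothing$. No loop is erased across a cut time. So for a cut time $v$ and any $m\ge v$,
\begin{equation}\label{eq:cut}
\LE(S[0,v])=\eta[0,\rho_v],\qquad \LE(S[0,m])=\eta[0,\rho_v]\oplus\LE(S[v,m]).
\end{equation}

Besides \eqref{eq:X}, we quote the following four facts about LERW.
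\begin{enumerate}[label=(L\arabic*)]
\item \emph{Reversibility} \cite[Lemma~7.2.1]{Lawler91}. The path $\LE(S[0,m])$ has the same law as the reversal of $\LE(S_m,\dots,S_0)$.
\item \emph{Cut times} \cite[Lemma~7.7.4]{Lawler91}. If $b/(\log b)^6\le b-a\le b/2$, then the probability that $[a,b]$ contains no cut time is $O(\log\log b/\log b)$.
\item \emph{Length} \cite[Theorem~7.7.5]{Lawler91}. Let $\pi_m=\Pp(\LE(S[0,m])\cap S[m+1,\infty)=\varnothing)$. Then $\rho_m/(m\pi_m)\to1$ in probability.
\item \emph{Capacity} \cite[Theorems~1.7 and~1.8]{Markering}. Under $d\mathsf Q=(X_\infty/\alpha)\,d\Pp$, the variables
\[
\begin{aligned}
\hat X_m&=(\log m)^{1/3}\,\Pp(W[1,\infty)\cap\eta[0,m]=\varnothing\mid\eta),\\
\hat X_m^+&=(\log m)^{1/3}\,\Pp(W[1,\infty)\cap\eta[1,m]=\varnothing\mid\eta)
\end{aligned}
\]
converge almost surely and in $L^2$ to limits $\hat X_\infty,\hat X_\infty^+$. Moreover, $\Pp$-almost surely,
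\[
m^{-1}(\log m)^{2/3}\cp(\eta[0,m])\longrightarrow\Ee_{\mathsf Q}[\hat X_\infty\hat X_\infty^+].
\]
\end{enumerate}
The next lemma only matches the constants in (L3) and (L4) with $\alpha$ and $\kappa$.

\begin{lemma}[Length and capacity on the scale $N$]\label{lem:lln}
For each $s>0$, in probability,
\[
\max_{m\le sN}\Bigl|\frac{\rho_m}{n}-\frac mN\Bigr|\longrightarrow0,\qquad \bcp\bigl(\eta[0,\rho_{\lfloor sN\rfloor}]\bigr)\longrightarrow\kappa s .
\]
\end{lemma}
\begin{proof}
By \eqref{eq:late} and Lemma~\ref{lem:range},
\begin{equation}\label{eq:far}
\Pp\bigl(W[0,m]\cap S[\lceil m/2\rceil,\infty)\ne\varnothing\bigr)+\Pp\bigl(W[m,\infty)\cap S[0,m]\ne\varnothing\bigr)\le C/\log m .
\end{equation}

\emph{Length.} Reversing the first $m$ steps and using (L1) gives
\[
\pi_m=\Pp\bigl(W[1,\infty)\cap\LE(S[0,m])=\varnothing\bigr).
\]
Suppose neither intersection in \eqref{eq:far} occurs and $S$ has a cut time $v\in[\lceil m/2\rceil,m]$. By \eqref{eq:cut}, the last avoidance event and the event $\{W[1,m]\cap\eta=\varnothing\}$ then both reduce to $\{W[1,m]\cap\eta[0,\rho_v]=\varnothing\}$. By (L2) and \eqref{eq:far} their probabilities differ by $O(\log\log m/\log m)$, so \eqref{eq:X} gives $\pi_m\sim\alpha(\log m)^{-1/3}$. Now (L3) yields $\rho_{\lfloor sN\rfloor}/n\to s$ for each $s$. Monotonicity makes the convergence locally uniform.

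\emph{Capacity.} Since $\eta[m,\infty)\subset S[m,\infty)$, estimate \eqref{eq:late} gives
\[
\frac{|\hat X_m-X_m|}{(\log m)^{1/3}}\le\frac{C\cp(\eta[0,m])}{m}+\Pp\bigl(W[0,m]\cap S[m,\infty)\ne\varnothing\mid\eta\bigr).
\]
The first term is almost surely $O((\log m)^{-2/3})$ by (L4), and the second has mean $O(1/\log m)$ by \eqref{eq:far}. Hence $\hat X_\infty=X_\infty$ $\mathsf Q$-almost surely. Splitting at the last visit to $0$ gives $\hat X_m^+=G_{\eta[1,m]}(0,0)\hat X_m$, so $\hat X_\infty^+=G_\eta X_\infty$. The constant in (L4) is therefore $\kappa$. Evaluating (L4) at $\rho_{\lfloor sN\rfloor}=(s+o(1))n$ finishes the proof.
\end{proof}

\subsection{The spatial Brownian Kesten tree}\label{sec:kesten}

Let $\mathbb N$ be the excursion measure of the L\'evy tree with branching mechanism $\psi(q)=\kappa q^2/2$ \cite{DLG}. Its level measures satisfy $\mathbb N[1-e^{-\lambda\ell^t(1)}]=\lambda/(1+\kappa t\lambda/2)$, and its volume measure is $\int_0^\infty\ell^t\,dt$. A \emph{Poisson forest} on a real tree is a Poisson collection of trees grafted onto it with intensity $\kappa\,(\text{length})\otimes\mathbb N$.

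The tree $\mathcal K$ is the \emph{spine} $[0,\infty)$, rooted at $o=0$, together with a Poisson forest on it. Its measure $m_{\mathcal K}$ is the sum of the volume measures of the grafted trees. Given the tree, the labels are a Brownian motion indexed by it, with covariance $I_4/4$ and value $0$ at the root.

\paragraph{Gluing sticks.} Take triples $(\ell_i,u_i,\beta_i)_{i\le k}$, where $\ell_i\ge0$, $0\le u_i\le\ell_1+\dots+\ell_{i-1}$, and $\beta_i:[0,\infty)\to\R^4$ is continuous with $\beta_i(0)=0$. Cut $(0,\ell_1+\dots+\ell_k]$ into consecutive left-open, right-closed sticks of lengths $\ell_i$. Starting from the root $0$, glue the left end of the $i$th stick to the point $u_i$. The point at distance $s$ along that stick receives the label of $u_i$ plus $\beta_i(s)$. Let $\Psi((\ell_i,u_i,\beta_i)_{i\le k})$ be the array of the $k$ far ends; the far end of an empty stick is its gluing point.

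Give paths the locally uniform topology. The map $\Psi$ is continuous wherever all $\ell_i$ are positive and no $u_i$ is the right end of a stick, because the stick containing each $u_i$ is then locally constant.

For $\bt\in(0,\infty)^k$ put $z_i=t_1+\dots+t_i$ and $z_0=0$. Let $U_i$ be uniform on $[0,z_{i-1}]$ and let $\xi^i$ be a Brownian motion with covariance $I_4/4$, all independent. Define
\[
\Psi_{\bt}=\Psi\bigl((t_i,U_i,\xi^i_{\cdot\wedge t_i})_{i\le k}\bigr).
\]

\begin{lemma}[Moment measures of the Kesten tree]\label{lem:kesten}
For every measurable $F\ge0$,
\begin{equation}\label{eq:kesten}
\Ee\nu_k^{\mathcal K}(F)=\int_{(0,\infty)^k}\Ee[F(\Psi_{\bt})]\prod_{i=1}^k(\kappa z_i)\,d\bt .
\end{equation}
Consequently $\Ee[m_{\mathcal K}(B(o,T))^k]\le k!\,(\kappa T^2)^k$.
\end{lemma}
\begin{proof}
On both sides the labels are Brownian given the tree, so we may ignore them. We use the ancestral decomposition \cite[Theorem~4.5]{DLG}. It says that when a point is integrated against volume under $\mathbb N$, its height has Lebesgue measure, and the subtrees hanging from its ancestral segment form a Poisson forest on that segment. Combine this with Mecke's formula \cite[Theorem~4.1]{LastPenrose}. If a skeleton carries a Poisson forest, then integrating one point against volume amounts to adding a segment of length $q$ at a point $w$ of the skeleton, with measure $\kappa\,\mathrm{length}(dw)\,dq$. The enlarged skeleton again carries a Poisson forest.

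Let $\mathsf T_k$ be the tree spanned by the root and $k$ sampled points, recorded as $k$ sticks, and let $v_k$ be the highest point of the spine in $\mathsf T_k$. After $k$ samples, the skeleton is $\mathsf T_k$ with a half-line attached at $v_k$. Let $\mu_k$ be the measure on $k$-stick trees given by $d\bt\prod_{i=2}^k\kappa\one_{\{0<u_i<z_{i-1}\}}\,du_i$. We claim that $(\mathsf T_k,v_k)$ has measure
\[
\mu_k(d\mathsf T)\;\kappa\,\mathrm{length}_{\mathsf T}(dv).
\]
For $k=1$, the segment leaves the spine at height $s$, with measure $\kappa\,ds\,dq$. The substitution $t_1=s+q$ gives the claim.

In passing from $k$ to $k+1$ there are two cases. If the new segment is attached to $\mathsf T_k$, then it is the new stick and $v_{k+1}=v_k$. This gives the part of the claimed measure in which $v$ lies on the first $k$ sticks. Otherwise the segment is attached to the half-line, at distance $s$ from $v_k$, with measure $\kappa\,ds\,dq$. Then the new stick has length $s+q$ and is glued at $v_k$, which has measure $\kappa\,\mathrm{length}$. The point $v_{k+1}$ lies at distance $s$ along it. This gives the part in which $v$ lies on the last stick, and proves the claim.

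Integrating out $v_k$ produces the factor $\kappa z_k$ and yields \eqref{eq:kesten}. If all samples lie in $B(o,T)$, then $t_i\le T$ and $z_i\le iT$, which gives the moment bound.
\end{proof}

\paragraph{The method of moments.} We use \cite[Theorem~4.2]{FoutelRodier}. It states that random marked metric measure spaces of finite mass converge in distribution, for the marked Gromov-weak topology, if two conditions hold. All their moment measures must converge weakly to those of the proposed limit, and the total mass $V$ of the limit must satisfy $\sum_k(\Ee V^k)^{-1/(2k)}=\infty$.

The same statement holds for rooted spaces. Indeed, give each point $x$ the mark $(d(o,x),\phi(x))\in\R^5$. The distances and marks of $k$ points then form exactly their array, so the rooted topology is the one induced by the marked Gromov-weak topology.

\section{A stick-breaking formula for the discrete moment measures}\label{sec:formula}

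Let $A$ be finite and let $W$ start in $A$. Define
\[
\lambda_m=\max\{u\le m:W_u\in A\},\qquad \Gamma_m^A=\LE(W[\lambda_m,m]).
\]
The path $\Gamma^A_m$ ends at $W_m$ and evolves by a simple rule. If $W_{m+1}\in A$, it restarts from that single vertex. Otherwise, it is cut back to $W_{m+1}$ if it contains that vertex, and extended by $W_{m+1}$ if it does not. The rule has two immediate consequences.
\begin{enumerate}[label=(P\arabic*)]
\item Every initial segment of $\Gamma_m^A$ equals $\Gamma_u^A$ for some $u\le m$.
\item If $W[v+1,\infty)$ avoids $A\cup\Gamma_v^A$, then $\Gamma_m^A=\Gamma_v^A\oplus\LE(W[v,m])$ for all $m\ge v$.
\end{enumerate}

A \emph{stick on $A$} is a finite self-avoiding path, possibly of length zero, that starts in $A$ and has no other vertex in $A$. A \emph{stick sequence} is a tuple $\bg=(\gamma^1,\dots,\gamma^k)$ in which $\gamma^i$ is a stick on $A_{i-1}$, where $A_0=\{0\}$ and $A_i=A_{i-1}\cup\gamma^i$. The sticks form a finite tree. List its vertices as $y_0=0,y_1,y_2,\dots$ by reading the sticks in order and omitting the first vertex of each. The \emph{coordinates} of $\bg$ are
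\[
\ell_i=|\gamma^i|/n,\qquad u_i=j/n\ \text{ where }\gamma_0^i=y_j,\qquad \beta_i(s)=(\gamma^i_{sn\wedge|\gamma^i|}-\gamma_0^i)/R_n ,
\]
with linear interpolation. Write $\Psi(\bg)$ for the value of $\Psi$ at these coordinates. It is the array of the endpoints of the sticks, with tree distances divided by $n$ and positions by $R_n$.

For $\bt\in(0,\infty)^k$, define a law $\Pp_{n,\bt}$ on stick sequences as follows. Given the first $i-1$ sticks, start a fresh walk from $h_{A_{i-1}}$ and set $\gamma^i=\Gamma^{A_{i-1}}_{\lfloor t_iN\rfloor}$.

\begin{proposition}[The stick-breaking formula]\label{prop:formula}
For all $n,k\ge1$ and every measurable $F\ge0$,
\[
\Ee\nu_k^{\mathscr U_n}(F)=\int_{(0,\infty)^k}\Ee_{n,\bt}\Bigl[F(\Psi(\bg))\prod_{i=1}^k\bcp(A_i)\Bigr]\,d\bt .
\]
\end{proposition}

The proof compares two expressions for the weight
\[
w_A(\gamma)=8^{-|\gamma|}\prod_{j=1}^{|\gamma|}G_{A\cup\gamma[0,j-1]}(\gamma_j,\gamma_j)
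\]
of a stick $\gamma$ on $A$.

\begin{lemma}[Probability of a subtree]\label{lem:subtree}
For every stick sequence $\bg$,
\[
\Pp(\bg\subset\mathcal U)=\frac{\cp(A_k)}{\cp(A_0)}\prod_{i=1}^kw_{A_{i-1}}(\gamma^i).
\]
\end{lemma}
\begin{proof}
Put $A=A_k=\{y_0,\dots,y_J\}$ and take a box $V\supset A$ with wired boundary. For $D\subset V$, let $\Delta_D$ be the restriction of the matrix $8(I-p_1)$ to $D$. By the matrix-tree theorem, the wired box has $\det\Delta_V$ spanning trees.

The spanning trees that contain $\bg$ correspond bijectively to the spanning trees of the graph in which $A$ is contracted to a point. Apply the matrix-tree theorem to that graph and take the Schur complement at the contracted vertex. This complement is the effective conductance from $A$ to the boundary, which equals $8\cp_V(A)$ with
\[
\cp_V(A)=\sum_{a\in A}\Pp_a(W\text{ leaves $V$ before returning to }A).
\]
The number of such trees is therefore $8\cp_V(A)\det\Delta_{V\setminus A}$.

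Cramer's rule gives $\det\Delta_{D\setminus\{y\}}/\det\Delta_D=G_{D^{\mathrm c}}(y,y)/8$. Remove $y_0,\dots,y_J$ one at a time and let $V\uparrow\Z^4$. We obtain
\[
\Pp(\bg\subset\mathcal U)=\cp(A)\,8^{-J}\prod_{j=0}^JG_{\{y_0,\dots,y_{j-1}\}}(y_j,y_j).
\]
The factor with $j=0$ is $G(0,0)=1/\cp(A_0)$. The others, together with $8^{-J}$, form the weights of the sticks.
\end{proof}

\begin{lemma}[Weights from an unconditioned walk]\label{lem:weight}
For every stick $\gamma$ on a finite set $A$,
\[
w_A(\gamma)=N\cp(A)\int_0^\infty\Pp_{h_A}\bigl(\Gamma^A_{\lfloor tN\rfloor}=\gamma\bigr)\,dt .
\]
\end{lemma}
\begin{proof}
Consider a finite walk $W[0,m]$ from $a\in A$ with $\Gamma_m^A=\gamma$. It splits uniquely into an arbitrary path from $a$ to $\gamma_0$, which ends at time $\lambda_m$, and $|\gamma|$ further pieces. The $j$th piece is the step to $\gamma_j$, followed by a loop at $\gamma_j$ that avoids $A\cup\gamma[0,j-1]$. Conversely, every such concatenation has $\Gamma_m^A=\gamma$. Summing over the pieces gives
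\[
\sum_{m\ge0}\Pp_a(\Gamma_m^A=\gamma)=G(a,\gamma_0)\,w_A(\gamma).
\]
Multiply by $e_A(a)$ and sum over $a$. By \eqref{eq:lastexit} the right side becomes $w_A(\gamma)$. Finally, $\sum_mf(m)=N\int_0^\infty f(\lfloor tN\rfloor)\,dt$ for every $f\ge0$.
\end{proof}

\begin{proof}[Proof of Proposition~\ref{prop:formula}]
Given $\mathcal U$, the tuples $(x_1,\dots,x_k)$ of vertices, with repetitions allowed, correspond bijectively to the stick sequences contained in $\mathcal U$. Here $\gamma^i$ is the path from the tree spanned by $0,x_1,\dots,x_{i-1}$ to $x_i$. Hence
\[
\Ee\nu_k^{\mathscr U_n}(F)=b_n^k\sum_{\bg}\Pp(\bg\subset\mathcal U)\,F(\Psi(\bg)).
\]
By the two lemmas, $\Pp(\bg\subset\mathcal U)=\prod_{i=1}^k\bigl(N\cp(A_i)\bigr)\int\Pp_{n,\bt}(\bg)\,d\bt$. It remains to recall that $b_nN\cp=\bcp$.
\end{proof}

\section{Convergence of the sticks at fixed durations}\label{sec:fixed}

\begin{proposition}[The limit at fixed durations]\label{prop:fixed}
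Fix $\bt\in(0,\infty)^k$. Under $\Pp_{n,\bt}$, the array $\Psi(\bg)$ converges in distribution to $\Psi_{\bt}$, and $\bcp(A_i)\to\kappa z_i$ in probability for every $i\le k$.
\end{proposition}

We first treat a single stick. Only the capacity of the existing set matters here, and not its geometry.

\begin{lemma}[One stick]\label{lem:one}
Fix $t>0$, and let $A=A^{(n)}$ be nonempty finite sets with $\sup_n\bcp(A)<\infty$. Start $W$ from $h_A$. Put $\gamma=\Gamma^A_{\lfloor tN\rfloor}$ and $\beta(s)=(\gamma_{sn\wedge|\gamma|}-\gamma_0)/R_n$.
\begin{enumerate}[label=\textup{(\alph*)}]
\item $|\gamma|/n\to t$ in probability.
\item For all functions $f_n:A\to[-1,1]$ and every bounded Lipschitz function $g$ on path space,
\[
\Ee[f_n(\gamma_0)g(\beta)]-h_A(f_n)\,\Ee[g(\xi_{\cdot\wedge t})]\longrightarrow0,
\]
where $\xi$ is a Brownian motion with covariance $I_4/4$.
\item In probability,
\[
\sum_{x\in A}|\bar e_A(x)-\bar e_{A\cup\gamma}(x)|\longrightarrow0,\qquad \max_{j\le|\gamma|}\bigl|\bar e_{A\cup\gamma}(\gamma[1,j])-\kappa j/n\bigr|\longrightarrow0 .
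\]
\end{enumerate}
\end{lemma}
\begin{proof}
Put $m=\lfloor tN\rfloor$ and $r=\lceil n/L_n\rceil$, so that $\cp(A)=o(r)$ and $r=o(n)$. In this proof $\eta$, $\sigma$ and $\rho$ refer to the walk $W$.

\emph{Step 1: comparison with the infinite loop-erasure.} By \eqref{eq:late} and (L2), with probability tending to one $W[r,\infty)$ avoids $A$, and $W$ has cut times $v\in[r,2r]$ and $v'\in[m-r,m]$. We work on this event. By (P2) and \eqref{eq:cut},
\begin{equation}\label{eq:three}
\gamma=\Gamma_v^A\oplus\eta[\rho_v,\rho_{v'}]\oplus\LE(W[v',m]).
\end{equation}
The first piece lies in $W[0,2r]$ and has at most $2r$ edges. The last lies in $W[m-r,m]$ and has at most $r$ edges.

Define $\theta_0=\lambda_m$ and $\theta_{j+1}=1+\max\{u\le m:W_u=\gamma_j\}$ for $j<|\gamma|$. These times increase, and $\gamma_j=W_{\theta_j}$. On the first piece of \eqref{eq:three} they are at most $v$. If $\gamma_j=\eta_l$ with $\rho_v<l\le\rho_{v'}$, then $\theta_j=\sigma_l$. The remaining times lie in $(v',m]$. It follows that $|\rho_{\theta_j}-j|\le3r$ for all $j$, and that $|\rho_m-|\gamma||\le3r$. Lemma~\ref{lem:lln} now gives (a), and also
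\begin{equation}\label{eq:clock}
\max_{j\le|\gamma|}\bigl|\theta_j/N-j/n\bigr|\longrightarrow0\quad\text{in probability}.
\end{equation}

\emph{Step 2: the attachment point and the shape.} Let $\lambda_\infty$ be the time of the last visit of $W$ to $A$. By \eqref{eq:lastexit}, for $x\in A$,
\[
\Pp(W_{\lambda_\infty}=x)=\sum_{a\in A}h_A(a)G(a,x)e_A(x)=h_A(x).
\]
On the event of Step~1 we have $\gamma_0=W_{\lambda_r}=W_{\lambda_\infty}$. In particular, the law of $W_{\lambda_r}$ is within $o(1)$ of $h_A$ in total variation.

The path $\tilde\beta(s)=(W_{r+(s\wedge t)N}-W_r)/R_n$ is independent of $W_{\lambda_r}$, and converges in law to $\xi_{\cdot\wedge t}$ by Donsker's theorem. By (a) and \eqref{eq:clock}, the values $\beta(s)$ and $\tilde\beta(s)$ are rescaled increments of $W$ over time intervals whose endpoints differ by $o(N)$, uniformly in $s$. Tightness in Donsker's theorem therefore gives $\sup_s|\beta(s)-\tilde\beta(s)|\to0$ in probability. This proves (b).

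\emph{Step 3: the equilibrium measure.} By Lemma~\ref{lem:chi}(a), the sum in (c) is at most $\bar\chi(A,W[0,m])$. This tends to zero in $L^1$ by Lemma~\ref{lem:chi}(b).

Next fix $s\in(0,t]$. Put $m_s=\lfloor sN\rfloor$, $j_s=\max\{j:\theta_j\le m_s\}$ and $K_s=\gamma[1,j_s]$. By (a) and \eqref{eq:clock}, $j_s/n\to s$ in probability. By Step~1, the symmetric difference of $K_s$ and $\eta[0,\rho_{m_s}]$ is contained in $W[0,2r]\cup W[m-r,m]$. Lemmas~\ref{lem:range} and~\ref{lem:lln} thus give $\bcp(K_s)\to\kappa s$ in probability.

We have $K_s\subset W[0,m_s]$ and $(A\cup\gamma)\setminus K_s\subset A\cup W[m_s,m]$. So Lemma~\ref{lem:chi}(a) yields
\[
0\le\bcp(K_s)-\bar e_{A\cup\gamma}(K_s)\le\bar\chi(A,W[0,m])+\bar\chi(W[0,m_s],W[m_s,m]).
\]
We have just seen that the first term tends to zero. For the second, condition on $W[0,m_s]$ and apply Lemma~\ref{lem:chi}(b) and then Lemma~\ref{lem:range}. Its mean is $O(1/L_n)$.

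Hence $\bar e_{A\cup\gamma}(\gamma[1,j_s])\to\kappa s$ in probability for each $s\in(0,t]$. The left side is monotone in the index $j_s$, and $j_t=|\gamma|$. A finite grid of values of $s$ therefore gives the uniform statement in (c).
\end{proof}

\begin{proof}[Proof of Proposition~\ref{prop:fixed}]
We show by induction on $i$ that, in probability,
\begin{equation}\label{eq:induction}
\frac{\#A_i}{n}\longrightarrow z_i,\qquad \max_{0\le j<\#A_i}\bigl|\bar e_{A_i}(\{y_0,\dots,y_j\})-\kappa j/n\bigr|\longrightarrow0 .
\end{equation}
This holds for $i=0$ because $\bcp(A_0)\le L_n^2/n$. Note that \eqref{eq:induction} implies $\bcp(A_i)\to\kappa z_i$.

Suppose \eqref{eq:induction} holds for $i-1$. Lemma~\ref{lem:one} holds for arbitrary sequences of sets and of functions $f_n$. Its conclusions are therefore uniform over these functions and over all sets with $\bcp(A)\le\kappa z_{i-1}+1$. So we may apply it conditionally on the first $i-1$ sticks. Parts (a) and (c) give \eqref{eq:induction} for $i$.

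For $i\ge2$, the induction hypothesis also shows that the image of $h_{A_{i-1}}$ under $y_j\mapsto j/n$ converges weakly, in probability, to the uniform law on $[0,z_{i-1}]$. For $i=1$ we have $u_1=U_1=0$. By parts (a) and (b), the conditional law of $(\ell_i,u_i,\beta_i)$ given the earlier sticks converges in probability to the law of $(t_i,U_i,\xi^i_{\cdot\wedge t_i})$. This limit law is deterministic, so the $k$ triples converge jointly to independent limits. Finally, $\Psi$ is almost surely continuous at the limiting coordinates.
\end{proof}

\section{Convergence of the discrete moment measures}\label{sec:final}

It remains to integrate over the durations. The only issue is that a long walk may have a short loop-erasure.

\subsection{Long durations}

\begin{lemma}[Long walks with short sticks]\label{lem:tail}
Fix $T,D>0$ and $p\ge1$, and put $M=T+3$. Uniformly over sets $A$ with $\#A\le Dn$ and over $a\in A$, the function
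\[
\varphi(t)=\Ee_a\Bigl[\bigl(1+\bcp(\Gamma^A_{\lfloor tN\rfloor})\bigr)^p\,;\ |\Gamma^A_{\lfloor tN\rfloor}|\le Tn\Bigr]
\]
satisfies $\int_0^M\varphi(t)\,dt=O(1)$ and $\int_M^\infty\varphi(t)\,dt=o(1)$ as $n\to\infty$.
\end{lemma}
\begin{proof}
Write $\Gamma=\Gamma^A$ and $H=\lfloor MN\rfloor$. For $t\le M$ we have $\Gamma_{\lfloor tN\rfloor}\subset W[0,H]$, so the first bound follows from Lemma~\ref{lem:range}. Call a time $m$ \emph{short} if $|\Gamma_m|\le Tn$. Define stopping times by
\[
\tau_1=0,\qquad \tau_{j+1}=\inf\{m\ge\tau_j+H:\ m\text{ is short}\}.
\]

\emph{Step 1: returns to a short stick are unlikely.} Condition on the walk up to a finite $\tau_j$, and let $W'=W_{\tau_j+\cdot}$, with associated sequence $\rho'$. The set $K=A\cup\Gamma_{\tau_j}$ has at most $(D+T)n$ vertices, so $\cp(K)=o(N)$. Put $r=\lceil N\rceil$. By \eqref{eq:late}, (L2) and Lemma~\ref{lem:lln}, there is a deterministic sequence $\varepsilon_n\to0$ such that the following all hold with conditional probability at least $1-\varepsilon_n$:
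\[
W'[r,\infty)\cap K=\varnothing,\qquad W'\text{ has a cut time }v\in[r,2r],\qquad \rho'_H-\rho'_{2r}>Tn .
\]
On this event $W'[v+1,\infty)$ avoids $K\cup W'[0,v]$, which contains $A\cup\Gamma_{\tau_j+v}$. So (P2) and \eqref{eq:cut} give, for every $m\ge H$,
\[
|\Gamma_{\tau_j+m}|\ge|\LE(W'[v,m])|\ge\rho'_m-\rho'_v>Tn .
\]
Thus $\tau_{j+1}=\infty$ on this event. By induction, $\Pp(\tau_j<\infty)\le\varepsilon_n^{j-1}$.

\emph{Step 2: a short stick is built during short times.} Every short time lies in one of the intervals $[\tau_j,\tau_j+H)$. Suppose that $m$ is short and lies in the $j$th interval. By (P1), each vertex of $\Gamma_m$ is $W_u$ for some short time $u\le m$. Hence
\[
1+\bcp(\Gamma_m)\le Z_1+\dots+Z_j,\qquad Z_i=\bigl(1+\bcp(W[\tau_i,\tau_i+H])\bigr)\one_{\{\tau_i<\infty\}}.
\]
By the strong Markov property and Lemma~\ref{lem:range}, the $L^{2p}$ norm of each $Z_i$ is at most a constant $C$. Short times $m\ge H$ lie in the intervals with $j\ge2$. The Cauchy--Schwarz inequality now gives
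\[
\int_M^\infty\varphi(t)\,dt\le\frac HN\sum_{j\ge2}\Ee\bigl[(Z_1+\dots+Z_j)^p;\ \tau_j<\infty\bigr]\le M\sum_{j\ge2}(Cj)^p\,\varepsilon_n^{(j-1)/2}\longrightarrow0 .\qedhere
\]
\end{proof}

\subsection{Proof of the main results}

\begin{proof}[Proof of Theorem~\ref{thm:moments}]
Let $F$ be a continuous function of arrays with $0\le F\le1$. Let $F_T$ be $F$ times the indicator that all $k$ distances to the root are at most $T$. Proposition~\ref{prop:formula} and Lemma~\ref{lem:kesten} give
\[
\Ee\nu_k^{\mathscr U_n|_T}(F)=\int I_n(\bt)\,d\bt,\qquad \Ee\nu_k^{\mathcal K|_T}(F)=\int I(\bt)\,d\bt,
\]
where
\[
I_n(\bt)=\Ee_{n,\bt}\Bigl[F_T(\Psi(\bg))\prod_{i=1}^k\bcp(A_i)\Bigr],\qquad I(\bt)=\Ee[F_T(\Psi_{\bt})]\prod_{i=1}^k(\kappa z_i).
\]
The $i$th stick is part of the path from the root to its endpoint. So $F_T(\Psi(\bg))\ne0$ forces $|\gamma^i|\le Tn$ for every $i$. By subadditivity of capacity,
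\begin{equation}\label{eq:domination}
F_T(\Psi(\bg))\prod_{i=1}^k\bcp(A_i)\le\prod_{i=1}^k\bigl(1+\bcp(\gamma^i)\bigr)^k\one_{\{|\gamma^i|\le Tn\}} .
\end{equation}
Put $M=T+3$.

\emph{Some duration exceeds $M$.} Fix $j$ and integrate the right side of \eqref{eq:domination} over the region $\{t_j>M\}$. Integrate out the sticks and their durations in the order $k,k-1,\dots,1$. At each stage, the indicators of the earlier sticks ensure that $\#A_{i-1}\le(kT+1)n$. Lemma~\ref{lem:tail} with $p=k$ then bounds the $j$th stage by $o(1)$ and every other stage by $O(1)$. Hence the integral of $I_n$ outside $(0,M]^k$ tends to zero. The function $I$ vanishes there.

\emph{All durations are at most $M$.} For $\bt\in(0,M]^k$, each $\gamma^i$ lies in the first $\lfloor MN\rfloor$ steps of its own walk. By Lemma~\ref{lem:range}, the right side of \eqref{eq:domination} is bounded in $L^2(\Pp_{n,\bt})$, uniformly in $n$ and $\bt$.

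In $\Psi_{\bt}$, the distance from the root to the $i$th endpoint is $t_i$ plus a variable whose law depends only on $t_1,\dots,t_{i-1}$. For Lebesgue-almost every $\bt$, it therefore equals $T$ with probability zero, and $F_T$ is almost surely continuous at $\Psi_{\bt}$. For such $\bt$, Proposition~\ref{prop:fixed} and the $L^2$ bound give $I_n(\bt)\to I(\bt)$. Bounded convergence on $(0,M]^k$ proves the weak convergence. The choice $F=1$ gives the moments of the volume.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:main}]
Fix $T>0$. By Lemma~\ref{lem:kesten}, the mass $V$ of $\mathcal K|_T$ satisfies $(\Ee V^k)^{-1/(2k)}\ge(\kappa T^2k)^{-1/2}$, and these terms have infinite sum. Theorem~\ref{thm:moments} and the method of moments show that $\mathscr U_n|_T$ converges in distribution to $\mathcal K|_T$ for the rooted marked Gromov-weak topology.

If spaces of finite mass converge in that topology, then so do their restrictions to every ball whose boundary sphere has zero limiting mass. This excludes at most countably many radii, so by \eqref{eq:dloc} the spaces also converge for $d_{\mathrm{loc}}$. Thus $\mathscr U_n|_T$ converges in distribution to $\mathcal K|_T$ in the local topology. Finally, \eqref{eq:dloc} gives $d_{\mathrm{loc}}(\mathsf X,\mathsf X|_T)\le e^{-T}$ for every space $\mathsf X$. Letting $n\to\infty$ and then $T\to\infty$ proves the theorem.
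\end{proof}

\begin{thebibliography}{99}\small
\bibitem{Aldous} D.~Aldous. The continuum random tree. I. \emph{Ann. Probab.} 19 (1991), 1--28.
\bibitem{ArcherShalev} E.~Archer and M.~Shalev. The GHP scaling limit of uniform spanning trees of dense graphs. arXiv:2301.00461.
\bibitem{ASS18} A.~Asselah, B.~Schapira and P.~Sousi. Capacity of the range of random walk on $\Z^d$. \emph{Trans. Amer. Math. Soc.} 370 (2018), 7627--7645.
\bibitem{BLPS} I.~Benjamini, R.~Lyons, Y.~Peres and O.~Schramm. Uniform spanning forests. \emph{Ann. Probab.} 29 (2001), 1--65.
\bibitem{DLG} T.~Duquesne and J.-F.~Le~Gall. Probabilistic and fractal aspects of L\'evy trees. \emph{Probab. Theory Related Fields} 131 (2005), 553--603.
\bibitem{FoutelRodier} F.~Foutel-Rodier. Vague convergence and method of moments for random metric measure spaces. arXiv:2402.05097.
\bibitem{HH} N.~Halberstam and T.~Hutchcroft. Logarithmic corrections to the Alexander--Orbach conjecture for the four-dimensional uniform spanning tree. arXiv:2211.01307.
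\bibitem{Hutchcroft} T.~Hutchcroft. Interlacements and the wired uniform spanning forest. \emph{Ann. Probab.} 46 (2018), 1170--1200.
\bibitem{HS} T.~Hutchcroft and P.~Sousi. Logarithmic corrections to scaling in the four-dimensional uniform spanning tree. arXiv:2010.15830.
\bibitem{LastPenrose} G.~Last and M.~Penrose. \emph{Lectures on the Poisson Process}. Cambridge University Press, 2018.
\bibitem{Lawler91} G.~F.~Lawler. \emph{Intersections of Random Walks}. Birkh\"auser, 1991.
\bibitem{Lawler95} G.~F.~Lawler. The logarithmic correction for loop-erased walk in four dimensions. \emph{J. Fourier Anal. Appl.}, special issue (1995), 347--361.
\bibitem{LawlerLimic} G.~F.~Lawler and V.~Limic. \emph{Random Walk: A Modern Introduction}. Cambridge University Press, 2010.
\bibitem{LSW} G.~F.~Lawler, X.~Sun and W.~Wu. Four-dimensional loop-erased random walk. \emph{Ann. Probab.} 47 (2019), 3866--3910.
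\bibitem{LeJan} Y.~Le~Jan. \emph{Markov Paths, Loops and Fields}. Lecture Notes in Mathematics 2026, Springer, 2011.
\bibitem{Liu} R.~Liu. Local scaling limit of the four-dimensional uniform spanning tree. arXiv:2611.03582.
\bibitem{Markering} M.~Markering. Capacity of loop-erased random walk. arXiv:2411.13505, version dated May 2026.
\bibitem{Pemantle} R.~Pemantle. Choosing a spanning tree for the integer lattice uniformly. \emph{Ann. Probab.} 19 (1991), 1559--1574.
\bibitem{PeresRevelle} Y.~Peres and D.~Revelle. Scaling limits of the uniform spanning tree and loop-erased random walk on finite graphs. arXiv:math/0410430.
\bibitem{Schweinsberg} J.~Schweinsberg. The loop-erased random walk and the uniform spanning tree on the four-dimensional discrete torus. \emph{Probab. Theory Related Fields} 144 (2009), 319--370.
\bibitem{Sznitman} A.-S.~Sznitman. Vacant set of random interlacements and percolation. \emph{Ann. of Math.} 171 (2010), 2039--2087.
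\end{thebibliography}
\end{document}
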